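# The exact order of concentration for mixing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every mixing rate that is stretched exponential or faster, we determine the worst deviation probabilities, up to a constant in the exponent. The answer is the same for bounded sums under α-mixing and for all bounded-difference functions under β-mixing. Under exponential mixing the worst large deviation probability is $e^{-\Theta(n/\log n)}$, so Hoeffding's inequality fails. A bound $\rho_k$ on the mixing coefficients guarantees the Hoeffding and McDiarmid inequalities if and only if $\sum_k 1/\log(1/\rho_k)<\infty$. We also replace the factor $\log^2 n$ in the Merlevède–Peligrad–Rio Bernstein inequality by the optimal $\log n$. For unbounded variables, we prove a self-normalized inequality with the asymptotically exact variance.

## 1. Introduction

Let $(X_i)$ take values in a standard Borel space $E$. As usual, $\alpha(k)$ is the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over $j$, $A\in\sigma(X_{\le j})$ and $B\in\sigma(X_{\ge j+k})$. The coefficient $\beta(k)\ge\alpha(k)$ is the supremum over $j$ of the total variation distance between the law of $(X_{\le j},X_{\ge j+k})$ and the product of its marginals. Stationarity is not assumed unless stated. We write $S_n=X_1+\dots+X_n$. A measurable $f:E^n\to\mathbb R$ has *bounded differences* $c=(c_i)$ if
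$$|f(x)-f(y)|\le\sum_i c_i\mathbf 1_{x_i\ne y_i}.$$

**Known results for Markov chains.** For geometrically ergodic chains, Dedecker and Gouëzel [DG] proved McDiarmid's inequality. Adamczak [A] proved a Bernstein inequality with an extra factor $\log n$, and showed that this factor is needed when the true variance is used. Wintenberger [W] treated unbounded functions by self-normalization. His normalizer can overestimate the variance by many orders of magnitude, and he asked whether sharper ones can be used. Recent self-normalized inequalities under other assumptions appear in [BA, SN].

**Known results for mixing sequences.** For centered $|X_i|\le M$ with exponentially decaying $\alpha(k)$, the best bounds I know are those of Merlevède, Peligrad and Rio [MPR1]. They bound $\mathbb P(|S_n|\ge x)$ by
$$\exp\Big(\frac{-x^2/C}{nM^2+Mx\log n\log\log n}\Big)\quad\text{and}\quad \exp\Big(\frac{-x^2/C}{nv+M^2+Mx\log^2n}\Big),\tag{1}$$
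where $v$ bounds the sums of absolute covariances. They treated stretched exponential rates in [MPR2]. Banna, Merlevède and Youssef [BMY] extended the second bound to β-mixing matrices.

Bryc and Dembo [BD] proved a large deviation principle when $\alpha(k)\ll\exp(-k\log^{1+\delta}k)$. Their counterexamples at exponential rates are Doeblin chains, which still have exponentially small large deviation probabilities. McDiarmid-type inequalities are known under uniform, φ-type mixing [R, S].

These results leave two questions open. Does Hoeffding's inequality need any logarithm under exponential mixing? And what does β-mixing alone give for nonlinear functions? We answer both.

## 2. Results

A *rate* is a nondecreasing function $q:[1,\infty)\to\{1,2,\dots\}$. A sequence is *α-mixing at rate $q$* if $\alpha(q(s))\le e^{-s}$ for all $s\ge1$, and likewise for β. The rate is *tempered* if $q(s)\le As^A$ for some $A$. For a positive nondecreasing function $R$ put
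$$N_R(t)=t\int_1^t\frac{R(s)}{s^2}\,ds,\qquad N=N_q .$$
Then $N:[1,\infty)\to[0,\infty)$ is an increasing bijection, $N(t)\ge t-1$, and $N(Kt)\ge KN(t)$ for $K\ge1$.

In results 1–4, the constants $C$ and those implied by $\asymp$ depend only on the rate. In results 5–7 they are universal.

**Theorem 1 (exact order).** *Let $q$ be tempered. Let $\Pi(n,x)$ be either of the following.*

- *The supremum of $\mathbb P(|S_n-\mathbb ES_n|\ge x)$ over $[0,1]$-valued sequences that are α-mixing at rate $q$.*
- *The supremum of $\mathbb P(|f(X)-\mathbb Ef(X)|\ge x)$ over sequences that are β-mixing at rate $q$ and functions with bounded differences $(1,\dots,1)$.*

*Then, for $C\sqrt n\le x\le n/8$,*
$$-\log\Pi(n,x)\asymp\min\{x^2/n,\ N^{-1}(x)\}.$$

| Mixing coefficient | Order of $N(t)$ | Order of $-\log\Pi(n,n/8)$ |
|---|---|---|
| $\exp(-k^a)$, $0<a<1$ | $t^{1/a}$ | $n^a$ |
| $\exp(-k)$ | $t\log t$ | $n/\log n$ |
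| $\exp(-k\log^ak)$, $0<a<1$ | $t\log^{1-a}t$ | $n/\log^{1-a}n$ |
| $\exp(-k\log k)$ | $t\log\log t$ | $n/\log\log n$ |
| $\exp(-k\log^ak)$, $a>1$ | $t$ | $n$ |

For sums, the upper bound on $\Pi$ in the first row is due to [MPR2].

**Corollary 2 (series test).** *Let $\rho_k\in(0,1)$ decrease to $0$.*

*(a) Suppose $\sum_k1/\log(1/\rho_k)<\infty$. If $\beta(k)\le\rho_k$ for all $k$ and $f$ has bounded differences $c$, then*
$$\mathbb P(|f(X)-\mathbb Ef(X)|>x)\le2\exp\big(-x^2/(C\|c\|_2^2)\big),\qquad x>0.$$
*For additive $f(x)=\sum g_i(x_i)$, the assumption $\alpha(k)\le\rho_k$ suffices.*

*(b) If the series diverges, some strictly stationary $\{0,1\}$-valued sequence with $\beta(k)\le\rho_k$ for all $k$ satisfies $\mathbb P(S_n-\mathbb ES_n\ge n/8)=e^{-o(n)}$.*

Theorem 1 and Corollary 2 follow from the next two theorems.

**Theorem 3 (bounded differences).** *Let $q$ be tempered and let $f$ have bounded differences $c$. Assume that $X$ is β-mixing at rate $q$, or that $f$ is additive and $X$ is α-mixing at rate $q$. Then for $t\ge1$,*
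$$\mathbb P\Big(|f(X)-\mathbb Ef(X)|>C\big(\|c\|_2\sqrt t+\|c\|_\infty N(64t)\big)\Big)\le e^{-t}.$$

**Theorem 4 (an extremal process).** *For every tempered $q$ there is a strictly stationary $\{0,1\}$-valued sequence, β-mixing at rate $q$ and with $\beta(1)\le1/e$, such that*
$$\mathbb P(S_n-\mathbb ES_n\ge x)\ge\exp(-CN^{-1}(x))\qquad\text{whenever }C\sqrt n\le x\le n/8 .$$

In particular, the inequality of [DG] depends on the Markov property and does not follow from exponential mixing alone.

The next theorem uses the true variance and allows arbitrary rates and tails.

**Theorem 5 (Bernstein inequality).** *Let $X_1,\dots,X_n$ be real, centered and α-mixing at any rate $q$. Assume $\mathbb P(|X_i|>Q(s))\le e^{-s}$ for $s\ge1$, with $Q>0$ nondecreasing. Assume $\operatorname{Var}(S_b-S_a)\le v(b-a)+w^2$ for $0\le a<b\le n$, with $v,w\ge0$. Put $R(s)=(qQ)(s+\log2n)$. Then for $t\ge1$,*
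$$\mathbb P\Big(\max_{k\le n}|S_k|>C\big(\sqrt{nvt}+wt+N_R(8t)\big)\Big)\le e^{-t}.$$
*In particular, if $|X_i|\le M$ and $\alpha(k)\le e^{-(k-1)/\tau}$ with $\tau\ge1$, then*
$$\mathbb P\Big(\max_{k\le n}|S_k|>C\big(\sqrt{nvt}+M\tau t\log2n\big)\Big)\le e^{-t}.\tag{2}$$
*In (2) one may take $v=\max_{a<b}\operatorname{Var}(S_b-S_a)/(b-a)$. For a stationary sequence one may take $v=\lim_k\operatorname{Var}(S_k)/k$.*

Inequality (2) improves both bounds in (1). By Theorem 4, its logarithm cannot be reduced even if $v$ is replaced by $M^2$.

We turn to Wintenberger's question. For an integer $\ell\ge1$, consider the Bartlett statistic
$$\widehat V=\sum_{i,j\le n}(1-|i-j|/\ell)_+X_iX_j .$$

**Theorem 6 (self-normalization).** *Let $X_1,\dots,X_n$, $n\ge2$, be centered and square integrable, with $\alpha(k)\le e^{-(k-1)/\tau}$ and $\tau\ge1$. Put*
$$\epsilon=\frac{5\tau\log2n}{\ell},\qquad U=(1+\epsilon)\,\frac{\widehat V+2\,\mathbb E\widehat V}{3}.$$
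*Then $\mathbb E\exp(\lambda S_n-\lambda^2U/2)\le\sqrt e$ for every $\lambda\in\mathbb R$.*

This applies to any centered square integrable function of a stationary geometrically ergodic chain. If its covariances are absolutely summable and $\ell/\log n\to\infty$, then $\mathbb EU/n$ tends to the asymptotic variance itself. The term $\mathbb E\widehat V$ may be replaced by any upper bound. This answers the question in [W], with $\sqrt e$ in place of $1$ on the right.

Integrating $\lambda$ against a Gaussian, as in [PKL], gives a deviation bound. For fixed $y>0$, with probability at least $1-e^{-t}$,
$$S_n^2\le(U+y)\big(2t+1+\log(1+U/y)\big).$$

The last result transfers inequalities for independent vectors to β-mixing ones. Its block length does not depend on the confidence level.

**Theorem 7 (coupling).** *Let $\beta(k)\le e^{-(k-1)/\tau}$ with $\tau\ge1$, and put $\ell=\lceil\tau\log2n\rceil$. Let $B_1<\dots<B_m$ be intervals in $[1,n]$ separated by at least $\ell$ sites. On an extension of the probability space there are independent blocks $X^*_{B_j}$, distributed as $X_{B_j}$, such that $D=\#\{i\in\bigcup B_j:X_i^*\ne X_i\}$ satisfies $\mathbb Ee^{D/(3\ell)}\le2$.*

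Section 8 deduces matrix Bernstein and Talagrand inequalities with a single logarithm.

**Methods.** The upper bounds in Theorems 3 and 5 use the first-passage arguments of Ottaviani and Hoffmann-Jørgensen [HJ], applied to a walk with negative drift. The integral defining $N$ comes from the de Bruijn–Erdős theory of nearly subadditive sequences [BE, FR]. Approximate subadditivity was applied to mixing in [BD]. The lower bound builds a process from signed corrections that vanish when any long enough interval is hidden. Theorem 6 combines the Cantor sets of [MPR1] with averaging over covers, as in [J]. Theorem 7 follows the stagewise decoupling of [BMY], but uses a maximal coupling.

We use the standard inequality $|\operatorname{Cov}(Y,Z)|\le\alpha(k)\operatorname{osc}(Y)\operatorname{osc}(Z)$ for bounded functions $Y$ of $X_{\le j}$ and $Z$ of $X_{\ge j+k}$, where $\operatorname{osc}=\sup-\inf$.

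## 3. A doubling lemma and the proof of Theorem 5

**Lemma 8.** *Let $p:(0,\infty)\to[0,1]$ be nonincreasing and let $R>0$ be nondecreasing. Suppose that $p(x_0)\le e^{-2}$ and*
$$p(2x+R(s))\le p(x)^2+e^{-s}\qquad(x>0,\ s\ge1).\tag{3}$$
*Then $p(2tx_0+N_R(8t))\le e^{-t-1}$ for all $t\ge1$.*

*Proof.* Put $x_j=2x_{j-1}+R(2^{j+1})$ for $j\ge1$. By induction,
$$p(x_j)\le e^{-2^j-2}+e^{-2^{j+1}}\le e^{-2^j-1}.$$
Choose $j\ge0$ with $t\le2^j<2t$. Since $2^{-i}R(2^{i+1})\le4\int_{2^{i+1}}^{2^{i+2}}R(s)s^{-2}ds$, we have
$$x_j=2^j\Big(x_0+\sum_{i=1}^j2^{-i}R(2^{i+1})\Big)\le2tx_0+N_R(8t).\qquad\square$$

*Proof of Theorem 5.* Set $X_i=0$ for $i>n$, fix $\theta>0$, and define
$$Z_a=\max_{b\ge a}\big(S_b-S_a-\theta(b-a)\big),\qquad p(x)=\max_{a\ge0}\mathbb P(Z_a>x).$$
Given $s\ge1$, let $k=q(s+\log2n)$ and $\Omega_s=\{\max_i|X_i|\le Q(s+\log2n)\}$. On $\Omega_s$, any sum of at most $k$ terms has absolute value at most $R(s)$. Moreover,
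$$n\alpha(k)+\mathbb P(\Omega_s^c)\le e^{-s}.\tag{4}$$
Fix $a$, and let $T$ be the first $b>a$ with $S_b-S_a-\theta(b-a)>x$. If $T$ is finite, then $T\le n$.

*Doubling.* On $\Omega_s\cap\{T=m\}$, the drifted walk is at most $x+R(s)$ up to time $m+k-1$. So $Z_a>2x+R(s)$ forces $Z_{m+k-1}>x$, an event that depends only on $X_{\ge m+k}$. Hence
$$\mathbb P(Z_a>2x+R(s))\le\mathbb P(\Omega_s^c)+\sum_{m\le n}\big(\mathbb P(T=m)p(x)+\alpha(k)\big).$$
By (4), this gives (3).

*Starting value.* Take $s=4$ and $x=x_0=K(v/\theta+w+R(4))$, where $K=10^4$. Put $z_j=2^jx_0$ and $b_j=a+\lfloor z_j/\theta\rfloor$ for $j\ge0$. By Chebyshev's inequality, the sum over any fixed subinterval of $(a,b_j]$ exceeds $z_j/8$ in absolute value with probability at most
$$64(vz_j/\theta+w^2)/z_j^2\le2^{-j}\cdot128/K.$$
For $m>a$, let $j=j(m)$ be the least index with $m\le b_j$, and put
$$A_m=\Big\{\sum_{m+k\le i\le b_j}X_i\ge-z_j/8\Big\}.$$
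On $\{T=m\}$ we have $S_m-S_a>x_0+\theta(m-a)\ge z_j/2$. So on $\{T=m\}\cap A_m\cap\Omega_4$ we have $S_{b_j}-S_a>z_j/8$. These events are disjoint for different $m$. Therefore, by (4),
$$\Big(1-\frac{128}K\Big)\mathbb P(T<\infty)\le\sum_{m\le n}\mathbb P(\{T=m\}\cap A_m)+n\alpha(k)\le\frac{256}K+e^{-4}.$$
This gives $p(x_0)\le e^{-2}$.

*Conclusion.* By Lemma 8, with probability at least $1-e^{-t-1}$,
$$\max_{k\le n}S_k\le\theta n+2tK(v/\theta+w+R(4))+N_R(8t).$$
Note that $tR(4)\le N_R(8t)$. Take $\theta=\sqrt{vt/n}$, or let $\theta\downarrow0$ if $v=0$, and repeat for $-X$. This proves the first claim.

Under the hypotheses of (2), take $q(s)=1+\lceil\tau s\rceil$ and $Q=M$. Then $N_R(8t)\le24M\tau t(\log8t+\log2n)$. This gives (2) for $t\le n$, and (2) is trivial for $t>n$. In the stationary case, let $\sigma^2$ be the asymptotic variance. Then
$$|\operatorname{Var}S_k-k\sigma^2|\le2\sum_{j\ge1} j\,|\operatorname{Cov}(X_0,X_j)|\le CM^2\tau^2,$$
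so we may take $v=\sigma^2$ and $w=CM\tau$. $\square$

## 4. Proof of Theorem 3

We need a nonlinear substitute for the partial sums. We must also remove the factor $n$ in (4).

Normalize $\|c\|_\infty=1$, set $c_i=0$ for $i>n$, and fix a point $o\in E$. Write $\gamma=\alpha$ in the additive case and $\gamma=\beta$ otherwise, with $\gamma(0)=1$. Since $q$ is tempered, $\Gamma:=\sum_{k\ge0}\sqrt{\gamma(k)}\le C$. Put
$$u_b=2\sum_{k\ge0}c_{b+k}\sqrt{\gamma(k)},\qquad V_b=\sum_{i=1}^bu_i^2 .$$
Young's convolution inequality gives $V_n\le4\Gamma^2\|c\|_2^2$. The *weight* of an interval is the sum of the $c_i$ over it.

Let $f_b(x_1,\dots,x_b)=\mathbb Ef(x_1,\dots,x_b,X_{b+1},\dots,X_n)$. Each $f_b$ has bounded differences $(c_i)_{i\le b}$, and $|f_b-f_{b-1}|\le c_b$. For $y\in E^a$ define the walk
$$W^y_b=f_b(y,X_{a+1},\dots,X_b)-f_a(y),\qquad a\le b\le n .$$
When $a=0$, its final value is $f(X)-\mathbb Ef(X)$. Let $T^y(x)$ be the first $b$ with $W_b^y>x+\theta(V_b-V_a)$, and put
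$$p_\theta(x)=\sup_{a,y}\mathbb P(T^y(x)<\infty).$$

**Step 1: $p_\theta(x)\le8/(\theta x)$.** Fix $a$ and $y$, and write $W=W^y$. Let $H_b=\mathbb E[W_n\mid X_{a+1},\dots,X_b]$, a martingale with $H_a=0$. Replacing $x_{b+1},x_{b+2},\dots$ successively by $o$ gives
$$f(x)=f(x_{\le b},o,\dots,o)+\sum_{k\ge1}\psi_k(x_{\le b},x_{\ge b+k}),\qquad|\psi_k|\le c_{b+k}.$$
Put $Y=(y,X_{a+1},\dots,X_b)$ and let $X'$ be an independent copy of $X$. Then $H_b-W_b=\sum_k\Delta_k$, where
$$\Delta_k=\mathbb E\big[\psi_k(Y,X_{\ge b+k})-\psi_k(Y,X'_{\ge b+k})\mid Y\big].$$
We have
$$\mathbb E\Delta_k^2=\mathbb E[\Delta_k\psi_k(Y,X_{\ge b+k})]-\mathbb E[\Delta_k\psi_k(Y,X'_{\ge b+k})]\le4c_{b+k}^2\gamma(k).$$
For $\gamma=\beta$, the inequality holds because $|\Delta_k\psi_k|\le2c_{b+k}^2$. In the additive case $\psi_k$ does not depend on $Y$, so the middle expression is a covariance of two variables with oscillation at most $c_{b+k}$.

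It follows that $\|H_b-W_b\|_2\le u_b-c_b$. Since conditional expectation is an orthogonal projection,
$$\|H_b-H_{b-1}\|_2\le\|H_b-W_{b-1}\|_2\le u_b.$$
Let $z_b=(x+\theta(V_b-V_a))/2$. Apply the Hájek–Rényi martingale inequality to $H$, and Chebyshev's inequality to each $H_b-W_b$. This gives
$$\mathbb P(\exists b:\ W_b>2z_b)\le2\sum_{b>a}\frac{u_b^2}{z_b^2}\le8\int_0^\infty\frac{dv}{(x+\theta v)^2}=\frac8{\theta x}.$$

As a consequence, for $T=T^y(x)$ and $L>0$,
$$\mathbb P(T<\infty,\ V_T-V_a>L)\le p_{\theta/2}(\theta L/2)\le\frac{32}{\theta^2L}.\tag{5}$$

**Step 2: doubling.** Fix an integer $g\ge1$. Put $k_0=a$. Let $k_{i+1}$ be the first index for which $(k_i,k_{i+1}]$ has weight at least $g$, or $n$ if there is none. Each of these intervals has weight at most $2g$.

Suppose $T=T^y(x)$ lies in $(k_{i-1},k_i]$, and put
$$y'=(y,X_{a+1},\dots,X_{k_i},o,\dots,o)\in E^{k_{i+1}}.$$
Then
$$W_b\le W_{T-1}+4g\quad(T\le b\le k_{i+1}),\qquad W_b\le W_{T-1}+6g+W_b^{y'}\quad(b>k_{i+1}).$$
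The first bound holds because $[T,k_{i+1}]$ has weight at most $4g$. For the same reason, $f_{k_{i+1}}(y')-f_a(y)\le W_{T-1}+4g$. Overwriting the coordinates in $(k_i,k_{i+1}]$ changes $f_b$ by at most $2g$, which gives the second bound.

So $T^y(2x+6g)<\infty$ forces $k_{i+1}<n$ and $T^{y'}(x)<\infty$. Both $y'$ and the event $\{k_{i-1}<T\le k_i\}$ are determined by $X_{\le k_i}$. For fixed $y'$, the new walk depends only on $X_{>k_{i+1}}$. With $r_i=k_{i+1}-k_i$, we obtain
$$\mathbb P\big(k_{i-1}<T\le k_i,\ T^{y'}(x)<\infty\big)\le\mathbb P(k_{i-1}<T\le k_i)\,p_\theta(x)+\gamma(r_i).$$
In the additive case $W^{y'}$ does not depend on $y'$, so α suffices here.

Outside the event in (5), only the indices $i$ with $k_{i+1}<n$ and $V_{k_{i-1}}-V_a\le L$ matter. For these $r_i\ge g$. Using $r\sqrt{\gamma(r)}\le\Gamma$ and then Cauchy–Schwarz,
$$\gamma(r_i)\le\frac{\Gamma\sqrt{\gamma(g)}}{r_i}\le\frac{\Gamma\sqrt{\gamma(g)}}{g^2}\sum_{k_i<j\le k_{i+1}}c_j^2 .$$
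The sums on the right add up to at most $L+4g$. Indeed $c_j\le u_j$, and the last two intervals have total weight at most $4g$. Therefore
$$p_\theta(2x+6g)\le p_\theta(x)^2+\Gamma\sqrt{\gamma(g)}\,(L+4)+\frac{32}{\theta^2L}.$$

Let $\theta\le1$, and choose
$$L=64e^s/\theta^2,\qquad g=q(8s)+q\big(4\log(136\Gamma/\theta^2)\big).$$
Then $\sqrt{\gamma(g)}\le e^{-2s}\theta^2/(136\Gamma)$, so each error term is at most $e^{-s}/2$. Since $q$ is tempered, the second term of $g$ is at most $C/\theta$. Thus (3) holds with $R(s)=6q(8s)+C/\theta$.

**Step 3: conclusion.** Apply Lemma 8 with $x_0=8e^2/\theta$. A change of variables gives $N_R(8t)\le6N(64t)+Ct/\theta$. Hence
$$\mathbb P\big(f(X)-\mathbb Ef(X)>\theta V_n+Ct/\theta+6N(64t)\big)\le e^{-t-1}.$$
Take $\theta=\min\{1,\sqrt t/\|c\|_2\}$, use $t\le N(64t)$, and repeat for $-f$. $\square$

## 5. Proof of Theorem 4

We add probability to long runs of ones. Each addition is balanced by signed terms, so that it disappears when any one of its blocks is summed out. The main task is to show that the resulting measure is nonnegative.

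### 5.1 The cost of a run

Fix a large constant $s_*>20$, depending only on $q$. Define $h(u)=q(u)$ if $u\ge s_*$ and $q(u)\ge\sqrt u$, and $h(u)=0$ otherwise. Put
$$J(s)=1+\int_0^s\frac{h(u)}{u^2}\,du,\qquad F(s)=sJ(s).$$
For $s\ge1$ we have $F(s)\le2sq(s)$. Also $N(s)\le CF(s)$, because $\int_1^\infty(q-h)u^{-2}du<\infty$.

For $0\le u\le s$ we have $u(J(s)-J(u))\le q(s)(1-u/s)$. Hence, if nonnegative numbers $u_1,\dots,u_k$ have sum $s\ge1$,
$$F(s)\le\sum_iF(u_i)+(k-1)q(s).\tag{6}$$

For integers $L\ge0$, define $s_L$ by $F(s_L)=20L$, and put $\varepsilon_L=2e^{-3s_L}$. Call $L$ *active* if $h$ is not identically zero on $[s_L/3,s_L]$. Since $s_1=20$, the length $1$ is inactive.

Let $L$ be active and $s=s_L$. Then $s\ge s_*$, $q(s)\ge\sqrt{s/3}$, and $L\le sq(s)/10$. In particular, $L$ is bounded by a polynomial in $s$. Put
$$b_L=\lfloor(q(s)-1)/2\rfloor\ge q(s)/3,\qquad m=\lceil L/b_L\rceil\le s .$$
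Split $[1,L]$ into $m$ consecutive *blocks* with lengths as equal as possible. All lengths lie in $[2,b_L]$. If $m\ge2$, they are at least $b_L/2$.

**Lemma 9.** *Let $L$ be active, $s=s_L$ and $d=\log^2s$. Remove $r\ge1$ blocks, leaving intervals of lengths $x_0,\dots,x_r\ge0$. Then $\sum_is_{x_i}\le s-rd$.*

*Proof.* If $m=1$, the left side is $0$ and the claim is clear. Suppose $m\ge2$ and the claim fails. Decrease the $2r+1$ numbers $s_{x_0},\dots,s_{x_r},d,\dots,d$ until their sum is $s$. By (6),
$$20L\le20(L-rb_L/2)+rF(d)+2rq(s).$$
Since $q$ is tempered and $s_*$ is large, $F(d)\le\sqrt{s/3}\le q(s)$. So $10b_L\le3q(s)$, which contradicts $b_L\ge q(s)/3$. $\square$

### 5.2 The measures

We define signed measures $\kappa_L$ on $\{0,1\}^L$ and $\mu_n$ on $\{0,1\}^n$ recursively. Let $\delta_k$ be the point mass at the word of $k$ ones. Let $\mu_0=\delta_0$ be the unit mass on the empty word.

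Let $\kappa_1$ be the Bernoulli law with mean $1/4$, and let $\kappa_L=0$ for inactive $L\ge2$. For active $L$ put
$$\kappa_L=\varepsilon_L\bigotimes_{\text{blocks }B}\big(\delta_{|B|}-\mu_1\otimes\mu_{|B|-1}\big).$$
Finally, put
$$\mu_n=\sum_{k\ge1}\ \sum_{L_1+\dots+L_k=n}\kappa_{L_1}\otimes\dots\otimes\kappa_{L_k},$$
where all $L_i\ge1$. The recursion is well defined, because $\kappa_L$ involves only $\mu_k$ with $k<L$. By induction, $\mu_n$ has total mass $1$, and every block factor of an active $\kappa_L$ has total mass $0$.

For $0<a<n$, sort the terms of $\mu_n$ according to whether one factor covers both sites $a$ and $a+1$. This gives
$$\mu_n=\mu_a\otimes\mu_{n-a}+\sum_{0\le i<a<i+L\le n}\mu_i\otimes\kappa_L\otimes\mu_{n-i-L}.\tag{7}$$
Each $L$ occurs in fewer than $L$ terms. For $n\ge2$, let $\nu_n$ be the pointwise maximum of the measures $\mu_a\otimes\mu_{n-a}$, $0<a<n$.

**Lemma 10.** *We have $\mu_n\ge\varepsilon_n\delta_n\ge0$ for $n\ge1$, and $\mu_n\ge\nu_n/2$ for $n\ge2$.*

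*Proof.* The case $n=1$ is clear. Assume the claims for lengths below $n$. Merging neighbouring factors shows the following.

(∗) A product of $k\ge2$ measures $\mu_j$, with positive lengths adding up to $L\le n$, is at most $2^{k-2}\nu_L$.

Let $L\le n$ be active, and expand the product defining $\kappa_L$. One term is $\varepsilon_L\delta_L$. Every other term chooses $\mu_1\otimes\mu_{|B|-1}$ on $r\ge1$ blocks. Elsewhere it has runs of ones, of lengths $x_0,\dots,x_r<L$.

By the induction hypothesis, $\delta_{x_i}\le e^{3s_{x_i}}\mu_{x_i}$. After this substitution the term is a product of between $2$ and $3r+1$ nonempty factors. By (∗) and Lemma 9, its absolute value is at most
$$2e^{-3s}\,e^{3(s-rd)}\,2^{3r-1}\nu_L=(8e^{-3d})^r\nu_L .$$
There are at most $m^r\le s^r$ such terms. Recall that $d=\log^2s$ and that $L$ is polynomially bounded in $s$. So for large $s_*$,
$$\sum_{r\ge1}(8se^{-3d})^r\le\frac1{8L^3},\qquad\text{and hence}\qquad\kappa_L\ge\varepsilon_L\delta_L-\frac{\nu_L}{8L^3}.$$

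By (∗) again, $\mu_i\otimes\nu_L\otimes\mu_{n-i-L}\le4\nu_n$. Insert these bounds in (7), and use $\sum_{L\ge2}4L/(8L^3)<1/2$. We get
$$\mu_n\ge\mu_a\otimes\mu_{n-a}-\tfrac12\nu_n+\mathbf 1_{\{n\text{ active}\}}\,\varepsilon_n\delta_n .$$
Taking the pointwise maximum over $a$ proves $\mu_n\ge\nu_n/2\ge0$. It also proves $\mu_n\ge\varepsilon_n\delta_n$ if $n$ is active.

If $n$ is inactive, $J$ is constant on $[s_n/3,s_n]$. Hence $s_a=as_n/n$ for $n/3\le a\le n$. With $a=\lfloor n/2\rfloor$,
$$\mu_n\ge\tfrac12\mu_a\otimes\mu_{n-a}\ge\tfrac12\varepsilon_a\varepsilon_{n-a}\delta_n=\varepsilon_n\delta_n.\qquad\square$$

Thus every $\mu_n$ is a probability measure. Write $\|\kappa\|$ for the total mass of $|\kappa|$. For active $L$ we have $\|\kappa_L\|\le2^m\varepsilon_L\le2e^{-2s_L}$. So for large $s_*$,
$$\|\kappa_L\|\le L^{-3}e^{-s_L}\qquad(L\ge2).\tag{8}$$

### 5.3 The stationary process

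Apply (7) to $\mu_{n+1}$ with $a=n$, and sum out the last $k+1$ sites. The terms with $L\le k+1$ vanish. By (8), the marginals of $\mu_{n+1}$ and $\mu_n$ on the first $n-k$ sites differ in norm by at most $\sum_{L>k}L^{-3}$. This is summable in $k$. The same estimate holds when a site is added on the left.

Hence the measures $\mu_{i+j+1}$, placed on $[-i,j]$, converge on cylinder sets as $i$ and $j$ tend to infinity independently. The limit $\mathbb P$ is therefore stationary. By Lemma 10, $\mu_{i+n+j}\ge\frac14\mu_i\otimes\mu_n\otimes\mu_j$. So the law $\mathbb P_n$ of $(X_1,\dots,X_n)$ satisfies
$$\mathbb P_n\ge\tfrac14\mu_n .\tag{9}$$
In particular, $\mathbb EX_1\le13/16$.

**Mixing.** Let $s\ge1$ and $k=q(s)$. On a large interval $[-i,j]$, apply (7) with the cut just after the site $a=\lfloor k/2\rfloor$. Then sum out the sites $1,\dots,k-1$.

If $L$ is active and $s_L\le s$, then $b_L\le(k-1)/2$. So the block of $\kappa_L$ containing $a$ lies within $[1,k-1]$, and the term vanishes. By (8), the remaining terms of the sum have total norm at most $e^{-s}\sum_{L\ge2}L^{-2}\le\frac23e^{-s}$.

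The joint law of the sites $\le0$ and the sites $\ge k$ is thus within total variation distance $e^{-s}/3$ of a product measure. It is therefore within $e^{-s}$ of the product of its own marginals. This bound passes to the limit on each finite set of coordinates, so $\beta(q(s))\le e^{-s}$. Every active $L$ has $s_L>1$, so the same argument with $k=1$ gives $\beta(1)\le1/e$.

**Deviations.** Let $C\sqrt n\le x\le n/8$, and put $L=\lceil7x\rceil\le n$. By (9) and Lemma 10,
$$\mathbb P_n\ge\tfrac18\,\varepsilon_L\,\delta_L\otimes\mu_{n-L}.$$
A run of $L$ ones contributes at least $3L/16\ge5x/4$ to $S_n-\mathbb ES_n$.

The mixing bound gives $\operatorname{Var}S_{n-L}\le Cn$, and (9) gives $\mu_{n-L}\le4\mathbb P_{n-L}$. Since $x/\sqrt n$ is large, Chebyshev's inequality shows that the other sites contribute at least $-x/4$ with $\mu_{n-L}$-probability at least $1/2$. Thus
$$\mathbb P(S_n-\mathbb ES_n\ge x)\ge\tfrac18e^{-3s_L}.$$
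Finally, $N(s_L)\le CF(s_L)\le Cx$, so $s_L\le CN^{-1}(x)$. Since $N^{-1}\ge1$, the factor $1/8$ can be absorbed in the constant. $\square$

## 6. Proofs of Theorem 1 and Corollary 2

*Theorem 1.* Apply Theorem 3 with $t=\eta\min\{x^2/n,N^{-1}(x)\}$, where $\eta>0$ is a small constant. The condition $x\ge C\sqrt n$ ensures $t\ge1$. Also $\sqrt{nt}\le\sqrt\eta\,x$ and $N(64t)\le64\eta x$. Hence $\Pi(n,x)\le e^{-t}$.

Conversely, independent fair coins give $\Pi(n,x)\ge e^{-Cx^2/n}$ in this range, by the standard binomial estimate. Theorem 4 gives $\Pi(n,x)\ge e^{-CN^{-1}(x)}$. Both examples belong to both classes. $\square$

*Corollary 2.* Let $q(s)=\min\{k\ge1:\rho_k\le e^{-s}\}=1+\#\{k:\log(1/\rho_k)<s\}$. Then
$$\int_1^\infty\frac{q(s)}{s^2}\,ds=1+\sum_k\min\Big\{1,\frac1{\log(1/\rho_k)}\Big\}.$$

(a) If this is finite, then $q(s)\le Cs$ and $N(t)\le Ct$. Given $t\ge1$, freeze at $o$ all coordinates with $c_i>\|c\|_2/\sqrt t$. This changes $f$ by at most $\|c\|_2\sqrt t$. Theorem 3 applied to the frozen function gives
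$$\mathbb P\big(|f(X)-\mathbb Ef(X)|>C\|c\|_2\sqrt t\big)\le e^{-t}\qquad(t\ge1).$$
This implies the claim after enlarging $C$.

(b) Let $q'(s)=\min\{q(s),\lceil s\rceil\}$, a tempered rate. Its integral also diverges. Indeed, either $q'=q$ eventually, or $q'(s)\ge s$ for arbitrarily large $s$, and then $\int_s^{2s}q'(u)u^{-2}du\ge1/2$ for these $s$. So $N_{q'}^{-1}(n)=o(n)$.

Apply Theorem 4 to $q'$. If $\rho_k\le1/e$, then $q'(\log(1/\rho_k))\le k$, so $\beta(k)\le\rho_k$. Otherwise $\beta(k)\le\beta(1)\le1/e<\rho_k$. $\square$

## 7. Proof of Theorem 6

Set $X_i=0$ outside $[1,n]$. For $a\in\mathbb Z$, let $Y_a$ be the sum over the *window* $(a,a+\ell]$. Then $\sum_aY_a=\ell S_n$ and $\sum_aY_a^2=\ell\widehat V$. Put
$$G_a=\exp\big(\lambda Y_a-\lambda^2(Y_a^2+2\,\mathbb EY_a^2)/6\big).$$
Clearly $0\le G_a\le e^{3/2}$. We use Delyon's inequality [D],
$$e^{y-y^2/6}\le1+y+y^2/3.$$
It holds because the logarithm of the right side divided by the left vanishes at $0$ and has derivative $y^3/(9+9y+3y^2)$. It gives $\mathbb EG_a\le1$.

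Let the pattern $K_0$ be a single window. Let $K_{j+1}$ consist of two copies of $K_j$ separated by
$$g_j=\lceil\tau(3\cdot2^j+\log2n)\rceil$$
unused sites. In any translate of $K_{j+1}$, the products of the $G_a$ over the two halves have covariance at most
$$\alpha(g_j+1)\,e^{3\cdot2^j}\le1/(2n).$$
Windows that miss $[1,n]$ have $G_a=1$. Suppose exactly $r\ge1$ windows of a translate of $K_j$ meet $[1,n]$. They are disjoint, so $r\le n$. By induction on $j$, the product of the $G_a$ over this translate has mean at most $(1+1/(2n))^{r-1}\le\sqrt e$.

Take $j=\lceil\log_2n\rceil$, and repeat $K_j$ periodically with $n$ unused sites between copies. At most one copy meets $[1,n]$. The period $\Lambda$ satisfies
$$\frac\Lambda{2^j}=\ell+\sum_{i<j}\frac{g_i}{2^{i+1}}+\frac n{2^j}\le\ell+\tfrac32\tau j+\tau\log2n+2\le(1+\epsilon)\ell .$$
Every window belongs to exactly $2^j$ of the $\Lambda$ translates of this periodic pattern. The arithmetic–geometric mean inequality over these translates gives
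$$\mathbb E\prod_aG_a^{2^j/\Lambda}\le\sqrt e .$$
By Jensen's inequality, the exponent may be lowered to $1/((1+\epsilon)\ell)$. Replacing $\lambda$ by $(1+\epsilon)\lambda$ finishes the proof. $\square$

## 8. Proof of Theorem 7, and vector inequalities

We use the maximal coupling theorem of Goldstein [G] and Berbee [B, §4.4], in the following form. Let $Y$ and $Z=(Z_1,\dots,Z_r)$ take values in standard Borel spaces. Using an independent uniform variable, one can construct $Z^*$, distributed as $Z$ and independent of $Y$, such that simultaneously for all $k$,
$$\mathbb P(Z_{\ge k}\ne Z^*_{\ge k})=\beta\big(\sigma(Y),\sigma(Z_{\ge k})\big).$$

Start with one group containing all the blocks. At each stage, split every group of more than one block into a left and a right half. Replace the right half by its maximally coupled copy, using fresh randomness for each group. After each stage the groups are independent, and each has its original law. After $j=\lceil\log_2m\rceil$ stages, all groups are single blocks.

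The number $D'$ of coordinates changed in one split satisfies
$$\mathbb P(D'\ge k)\le\beta(\ell+k)\le\frac{e^{-(k-1)/\tau}}{2n}\qquad(k\ge1).$$
Summing a geometric series gives $\mathbb Ee^{D'/(2\tau)}\le1+e^{1/(2\tau)}/(2n)\le1+1/n$.

Each stage consists of at most $n/2$ independent splits. So the number $D_i$ of changes at stage $i$ satisfies $\mathbb Ee^{D_i/(2\tau)}\le\sqrt e$. Since $D\le\sum_{i\le j}D_i$ and $2\tau j\le3\ell$, convexity gives $\mathbb Ee^{D/(3\ell)}\le\sqrt e<2$. $\square$

**Corollary 11.** *Under the mixing assumption of Theorem 7, let $X_i$ be centered vectors in a separable real Banach space, with $\|X_i\|\le M$. Write $S_I=\sum_{i\in I}X_i$ for intervals $I\subset[1,n]$, and let $t\ge1$.*

*(a) For Hermitian $d\times d$ matrices with the operator norm, put $v=\max_I\|\mathbb ES_I^2\|/|I|$. With probability at least $1-8de^{-t}$,*
$$\|S_n\|\le C\big(\sqrt{nvt}+M\tau t\log2n\big).$$

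*(b) In general, put $v=\max_I\sup_{\|\phi\|\le1}\operatorname{Var}\phi(S_I)/|I|$, where $\phi$ ranges over linear functionals. Cut $[1,n]$ into blocks of length $\ell$, the last possibly shorter. Let $S'$ and $S''$ be the sums over the odd and the even blocks. With probability at least $1-6e^{-t}$,*
$$\|S_n\|\le2\,\mathbb E\|S'\|+2\,\mathbb E\|S''\|+C\big(\sqrt{nvt}+M\tau t\log2n\big).$$

*Proof.* Apply Theorem 7 to the odd and to the even blocks. Each of the two sums changes by at most $2MD$. This has mean at most $6M\ell$, and it exceeds $6M\ell t$ with probability at most $2e^{-t}$.

Let $Z$ be the norm of one of the two coupled sums. Its summands are independent, centered and bounded by $M\ell$. In case (a), the matrix Bernstein inequality [T] gives
$$\mathbb P\big(Z>\sqrt{2nvt}+M\ell t\big)\le2de^{-t}.$$
In case (b), Talagrand's inequality in the form of Klein and Rio [KR] gives
$$\mathbb P\big(Z>2\,\mathbb EZ+\sqrt{2nvt}+4M\ell t\big)\le e^{-t}.$$
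Adding the bounds proves both claims. $\square$

For matrices of bounded norm, part (a) replaces the factor $\log^2n$ of [BMY] by $\log n$. This is optimal already for $d=1$.
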